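\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Red}{\mathrm{Red}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Old}{\mathrm{Old}}
\newcommand{\Out}{\mathrm{Outer}}
\newcommand{\In}{\mathrm{Inner}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\lpif}{\mathrel{:\!-}}

\begin{document}

\title{Exact Interactive Semantics for Reduction Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labelled transitions can be derived from reduction rules by observing the least context, or the most general substitution, that enables a reduction. The resulting bisimilarity is a congruence when suitable pullbacks or pushouts exist, but it is usually finer than contextual equivalence. We determine when contextual equivalence can be obtained exactly. No effective, finitely branching system of ordinary derived transitions captures it, even for one fixed pure logic program. A finitely branching system of \emph{signed} transitions does, whenever reductions are finitely generated. This covers multi-headed clauses and top-level rewriting modulo any effectively finitary equational theory. If reductions are counted, the classical minimal labels are already exact. They are the M\"obius transform of the reduction relation, which remains exact without pullbacks or pushouts. We also derive finitely branching systems on the open terms of process calculi with nested parametric rules, whose bisimilarities are preserved by both contextualization and instantiation. Finally, counting makes interactive trace equivalence decidable for function-free monadic multi-headed programs.
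\end{abstract}

\section*{Introduction}

Reduction rules are the shortest way of saying how a language computes. One rule describes resolution, one describes communication, and three describe mobile ambients. Such rules speak only about complete systems. To reason about a component one needs an \emph{interactive} semantics, that is, a transition system whose labels say what the component requires from its surroundings. Designing such a system by hand is delicate, and much work has gone into deriving it from the rules.

Bruni, Montanari and Rossi \cite{BMR} carried out this derivation for pure logic programming. There the surroundings of a goal are substitutions, the labels are most general unifiers (mgu's), and compositionality comes from the pasting of pullback squares, or \emph{tiles}. They noted the lack of a general method. As the next cases to consider, they proposed multi-headed clauses and rewriting modulo equations, in particular modulo the structural congruence of a process calculus.

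\subsubsection*{What to ask of a derived semantics}

We call \emph{environment} any combination of a context and a substitution. The equivalence that a reduction system determines by itself is \emph{contextual equivalence}: the largest bisimulation for reductions that is preserved by all environments. It is also known as dynamic or saturated bisimilarity \cite{MS,BKM}.

A derived transition of a state $a$, labelled by an environment $c$, reports reductions of $a$ placed in $c$. Three properties are desirable.
\begin{description}
\item[Finiteness.] Every state has finitely many transitions, and they can be computed.
\item[Literal matching.] States are compared by ordinary bisimulation, which matches equal labels and does not consult the algebra of environments.
\item[Exactness.] Bisimilarity coincides with contextual equivalence.
\end{description}
For logic programs, minimal labels have the first two properties, and taking all environments as labels gives the last two. Symbolic bisimulation games have the first and the third. We know of no general construction with all three.

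\subsubsection*{Cancelling and counting}

Our main results explain this situation and remove the obstacle.
\begin{enumerate}
\item With ordinary transitions the three properties are incompatible, already for one pure logic program (Theorem~\ref{impossible}).

\item They become compatible when transitions may cancel each other. We define a \emph{signed} system that is exact, and that is finitely branching precisely when reductions are finitely generated (Theorem~\ref{signed}). It is computable for top-level rewriting modulo any effectively finitary theory, and so for multi-headed clauses (Corollary~\ref{theories}).

\item Suppose that reductions are counted, as they are in stochastic calculi. Then the minimal labels of \cite{LM,BMR} are exact as they stand, provided that environments have finitely many factors and cancel on the left (Corollary~\ref{ipo}). These labels arise by M\"obius inversion, which gives an exact semantics without pullbacks or pushouts (Theorem~\ref{moebius}). The universal constructions are needed only to keep the weights nonnegative (Proposition~\ref{positive}).

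\item The method handles contextualization and instantiation together. For calculi with nested left-linear parametric rules modulo parallel composition, we obtain finitely branching systems on open terms. Ordinary bisimilarity is a congruence, and the weighted and signed versions are exact (Theorem~\ref{open}). When reduction is allowed under operators, exactness refers to the equivalence in which variables may also evolve by themselves.

\item Counting makes interactive trace equivalence decidable for function-free monadic multi-headed programs (Theorem~\ref{decidable}). Without counting, it is undecidable even for propositional Horn clauses.
\end{enumerate}
The proofs are elementary. Exactness always comes from one observation: if a label records the behaviour in an environment \emph{minus} what is inherited from smaller environments, then no information is lost and none is added.

\subsubsection*{A digression: Earlier work and borrowed ideas}

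Minimal contexts were introduced by Sewell \cite{Sew} and characterized through relative pushouts by Leifer and Milner \cite{LM}. The theory was extended to structural congruences, bigraphs and graph rewriting \cite{SS,JM,EK}. These works prove that bisimilarity is a congruence.

Bonchi, K\"onig and Montanari \cite{BKM} showed that this congruence can be strictly finer than contextual equivalence. They recovered the latter by a game in which a label may be answered by a smaller one. Conditional rules are treated in the same spirit in \cite{HKKS}. The closest work to our Section~\ref{signsec} is the theory of normalized coalgebras \cite{BM}, which builds on \cite{PS}. We take from it the notion of a redundant transition. In that theory redundancy is tested during minimization, using the algebra of contexts. In a signed system it disappears by subtraction, whatever the quotient.

Open terms and parametric rules were studied by Klin, Sassone and Soboci\'nski \cite{KSS}. Their transition systems can be infinitely branching, and their congruence theorem needs further hypotheses on the category. Derivations for particular calculi appear in \cite{DHL,RS}. Letting variables move is an idea of de Simone \cite{DS} and Rensink \cite{Ren}. Rates have been attached to bigraphical reactions in \cite{KMT}, and stochastic bisimilarity is known to be a congruence for several individual calculi, for example in \cite{BaM}.

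M\"obius inversion is used as in Rota \cite{Rota}. The principle that counting matches reveals what their mere existence hides goes back to Lov\'asz \cite{Lov}. The representation of rewrite rules by differential operators is standard (see \cite{BDG}). The algorithm of Section~\ref{decsec} follows the ideal chains of Clemente \cite{Cle}, who treats the propositional single-headed case. Equivariant ideals were applied to Petri nets with data in \cite{GL}.

\subsubsection*{Structure of the paper}

Section~\ref{backsec} fixes the terminology, and Section~\ref{lemsec} proves the lemma behind all the exactness results. Section~\ref{signsec} treats nondeterministic semantics, and Section~\ref{moebsec} treats counting semantics. Section~\ref{opensec} is devoted to open terms of process calculi, and Section~\ref{decsec} to decidability.

\section{Background}\label{backsec}

\subsection{Notation}

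Composition is diagrammatic: $e;g$ means first $e$ and then $g$. We write $\mathbb R[X]$ and $\mathbb Z[X]$ for the finite formal linear combinations of elements of $X$, and $\supp u$ for the set of elements that occur in $u$. When the elements of $X$ are themselves sets, the generator corresponding to $Y$ is written $[Y]$.

\subsection{Reduction systems}

\begin{definition}[Reduction system]
A \emph{reduction system} consists of the following data.
\begin{itemize}
\item A category, whose objects are called \emph{interfaces} and whose arrows are called \emph{environments}.
\item A set of \emph{states}, each with an interface. An environment $c\colon I\to J$ takes each state $a$ of interface $I$ to a state $a;c$ of interface $J$, functorially.
\item For each state $a$, a finite set $\Red(a)$ of \emph{redexes}. A redex $\rho$ has a \emph{weight} $w(\rho)>0$ and an \emph{outcome} $\out(\rho)=(\alpha,a')$, made of an \emph{action} $\alpha$ and a state $a'$ called the \emph{reduct}.
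\end{itemize}
We put
\[
\delta(a)=\sum_{\rho\in\Red(a)}w(\rho)\,\out(\rho),\qquad N(a)=\supp\delta(a).
\]
\end{definition}

Actions specify what is visible of a reduction. With a single action and all weights equal to $1$, the set $N(a)$ is the usual reduction relation and $\delta(a)$ adds multiplicities.

Environments are applied to outcomes by $(\alpha,a');g=(\alpha,a';g)$, and to sums and sets of outcomes elementwise. Some rules create fresh variables. As in \cite{BMR}, these are appended to the interface. Their number is recorded in the action, and $g$ is then extended by the identity on them.

\begin{definition}[Stability]
A reduction system is \emph{stable} if it has a subcategory of \emph{reactive} environments, containing all isomorphisms, with the following property. Every reactive $g$ induces maps $\Red(a)\to\Red(a;g)$, written $\rho\mapsto\rho;g$. These maps are functorial, preserve weights, and satisfy $\out(\rho;g)=\out(\rho);g$.
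\end{definition}

\begin{example}[Reactive systems]\label{lmex}
In a reactive system of Leifer and Milner \cite{LM}, the states are agents and the environments are contexts. A redex of $a$ is a rule $(l,r)$ together with a reactive context $d$ such that $a=l;d$. Its reduct is $r;d$. If every agent has finitely many redexes, this is a stable reduction system.
\end{example}

\begin{example}[Logic programs]\label{lpex}
The states of interface $n$ are the goals over $x_1,\ldots,x_n$. An environment $n\to m$ is a substitution of terms over $x_1,\ldots,x_m$ in which all $m$ variables occur. Every environment is reactive. A redex is a position in the goal together with a clause whose head has the atom at that position as an instance. The reduct replaces that atom by the corresponding instance of the body. Thus a reduction never instantiates the goal, and instantiation is left to the environment.
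\end{example}

\subsection{Three kinds of transition systems}

Equivalences on states will relate only states with the same interface. For an equivalence $R$, we write $u\equiv_R v$ if $u$ and $v$ become equal when every state in them is replaced by its $R$-class. A \emph{congruence} is an equivalence preserved by all environments. If $R$ is a congruence, then $u\equiv_R v$ implies $u;g\equiv_R v;g$.

\begin{definition}[Contextual equivalences]
\emph{Contextual equivalence} $\approx$ is the largest congruence $R$ such that $a\,R\,b$ implies $N(a)\equiv_R N(b)$. \emph{Counting contextual equivalence} $\approx_\#$ is defined in the same way with $\delta$ in place of $N$.
\end{definition}

The largest such congruence exists, since the condition is preserved by joins of equivalences. Let $O$ be the set of outcomes.

\begin{definition}[Transition system]
A \emph{transition system} assigns a value $\lambda(a,c)$ to each state $a$ and each environment $c$ applicable to it. The system is
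\begin{itemize}
\item \emph{plain} if the values lie in $\mathcal P_{\mathrm{fin}}(O)$;
\item \emph{weighted} if they lie in $\mathbb R[O]$;
\item \emph{signed} if they lie in $\mathbb Z[\mathcal P_{\mathrm{fin}}(O)]$.
\end{itemize}
The \emph{labels} of $a$ are the environments $c$ for which $\lambda(a,c)$ is not $\varnothing$ (in the plain case) or $0$ (in the others). The system is \emph{finitely branching} if each state has finitely many labels. It is \emph{effective} if, moreover, an algorithm lists the labels of a given state with their values. A \emph{bisimulation} is an equivalence $R$ such that $a\,R\,b$ implies $\lambda(a,c)\equiv_R\lambda(b,c)$ for all $c$. The largest bisimulation is \emph{bisimilarity}.
\end{definition}

The first two kinds give the usual strong and weighted \cite{Kli} bisimilarities. The third is their composite: an integer-weighted step followed by a nondeterministic one. In all three, labels are treated as uninterpreted symbols.

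\section{Exactness via subtraction}\label{lemsec}

Let $\varphi$ be either $\delta$ or the function $a\mapsto[N(a)]$. Both take values in abelian groups, on which $\equiv_R$ is compatible with addition and subtraction. The contextual equivalence associated with $\varphi$ is $\approx_\#$ in the first case and $\approx$ in the second.

\begin{lemma}[Exactness]\label{exact}
Let $<$ be a well-founded relation on the environments out of each interface, and suppose that
\[
\varphi(a;c)=\lambda(a,c)+\pi(a,c)
\]
for all $a$ and $c$. Suppose also that the remainder $\pi$ is \emph{inherited}, in the following sense. Whenever $R$ is a congruence, $a\,R\,b$, and
\[
\varphi(a;e)\equiv_R\varphi(b;e)\quad\text{and}\quad\lambda(a,e)\equiv_R\lambda(b,e)\qquad\text{for all }e<c,
\]
then $\pi(a,c)\equiv_R\pi(b,c)$. Then the bisimilarity of $\lambda$ is the contextual equivalence associated with $\varphi$.
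\end{lemma}

\begin{proof}
For a congruence $R$ and a pair $a\,R\,b$, consider the statements
\begin{enumerate}
\item[(i)] $\varphi(a;c)\equiv_R\varphi(b;c)$ for all $c$;
\item[(ii)] $\lambda(a,c)\equiv_R\lambda(b,c)$ for all $c$.
\end{enumerate}
Each implies the other by induction on $c$. Indeed, if both hold below $c$, then the remainders at $c$ agree, and they can be added or subtracted.

Contextual equivalence satisfies (i) for all its pairs. Hence it satisfies (ii) and is a bisimulation.

Conversely, let $\sim$ be bisimilarity, and let $R$ be the equivalence generated by the pairs $(a;c,\,b;c)$ with $a\sim b$. It is a congruence containing $\sim$. If $a\sim b$, then (ii) holds modulo $\sim$, hence modulo $R$, and so (i) holds. Thus the values of $\varphi$ agree modulo $R$ on each generating pair of $R$, and by transitivity on each pair of $R$. Therefore $R$ is contained in contextual equivalence.
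\end{proof}

\section{Signed transitions}\label{signsec}

\subsection{Why plain transitions do not suffice}

Consider the facts $p(X)$, $p(a)$ and $q(X)$, an example from \cite{BMR}. The goals $p(x)$ and $q(x)$ are contextually equivalent, yet only the first has the mgu $[a/x]$ as a label. One might hope to repair this by a better choice of transitions. Call a plain system \emph{derived} if $\lambda(a,c)\subseteq N(a;c)$ for all $a$ and $c$. No minimality or uniformity is required.

\begin{theorem}\label{impossible}
There is a pure logic program whose contextual equivalence is not the bisimilarity of any effective derived plain system.
\end{theorem}

\begin{proof}
All clauses have the same action. Fix a deterministic counter machine whose halting problem is undecidable. Translate its instructions into clauses with non-overlapping heads, one body atom and no local variables. Let $\bar n$ be the numeral for $n$, and let the ground atom $m(\bar n)$ represent the initial configuration on input $n$. This atom has a unique maximal reduction sequence, which is infinite exactly when the machine diverges. Add the clauses
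\[
\mathit{loop}\lpif\mathit{loop},\qquad q(X)\lpif\mathit{loop},\qquad
p(Y,X)\lpif\mathit{loop},\qquad p(Y,Y)\lpif m(Y).
\]
Put $Q=q(x)$ and $P_n=p(\bar n,x)$. Under a substitution that does not send $x$ to $\bar n$, both goals have the single reduct $\mathit{loop}$. Under one that does, $P_n$ has the additional reduct $m(\bar n)$. Hence $P_n\approx Q$ if and only if $m(\bar n)\approx\mathit{loop}$, that is, if and only if the machine diverges on $n$.

Suppose that $\lambda$ is effective and derived, and that its bisimilarity is $\approx$. Let $L$ be the finite set of labels of $Q$. For all but finitely many $n$, no label in $L$ sends $x$ to $\bar n$. Fix such an $n$.

If $P_n$ and $Q$ are bisimilar, then $P_n$ has label set $L$. Conversely, if $P_n$ has label set $L$, then for each $c\in L$ both $\lambda(P_n,c)$ and $\lambda(Q,c)$ consist of the single outcome with reduct $\mathit{loop}$. So the two goals are bisimilar. Listing the labels of $P_n$ therefore decides divergence for all but finitely many $n$, a contradiction.
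\end{proof}

The difficulty is that a plain transition is either present or absent, and this must be settled before the equivalence is known. A difference of two sets can instead vanish when the quotient is taken.

\subsection{The signed system}

Consider a stable system with countably many environments out of each interface. Enumerate them without repetition, and write $e<c$ if $e$ comes before $c$. Any enumeration will do, though it is natural to put simpler environments first.

\begin{definition}[Signed system]
Let
\[
\Old(a,c)=\{\,o;g\mid e<c,\ \ c=e;g,\ \ g\text{ reactive},\ \ o\in N(a;e)\,\}.
\]
By stability this is a subset of $N(a;c)$. The \emph{signed system} is
\[
\lambda^{\pm}(a,c)=[N(a;c)]-[\Old(a,c)].
\]
\end{definition}

So $c$ is a label of $a$ exactly when it enables an outcome that is not inherited.

\begin{definition}[Finite generation]
Reductions are \emph{finitely generated} if each state $a$ has a finite set $G(a)$ of environments with the following property. For every $c$, each element of $N(a;c)$ has the form $o;g$, where $e\in G(a)$, $o\in N(a;e)$, $c=e;g$ and $g$ is reactive.
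\end{definition}

No least or unique choice of $e$ is required.

\begin{theorem}\label{signed}
The bisimilarity of $\lambda^\pm$ is $\approx$. The system $\lambda^\pm$ is finitely branching if and only if reductions are finitely generated.
\end{theorem}

\begin{proof}
Let $R$ be a congruence with $N(a;e)\equiv_R N(b;e)$ for all $e<c$. The pairs $(e,g)$ in the definition of $\Old$ depend only on $c$, so $\Old(a,c)\equiv_R\Old(b,c)$. Lemma~\ref{exact} now applies with $\pi(a,c)=[\Old(a,c)]$.

If reductions are finitely generated and $c$ comes after all of $G(a)$, then $\Old(a,c)=N(a;c)$. So $a$ has finitely many labels. Conversely, if $c$ is not a label of $a$, then every outcome of $a;c$ is inherited from an earlier environment. By induction on $c$, the labels of $a$ can serve as $G(a)$.
\end{proof}

\begin{example}
Take the program of Theorem~\ref{impossible} and enumerate the identity first. Omitting the action, we get
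\[
\lambda^\pm(P_n,[\bar n/x])=[\{\mathit{loop},m(\bar n)\}]-[\{\mathit{loop}\}],
\qquad \lambda^\pm(Q,[\bar n/x])=0.
\]
These values agree modulo $R$ exactly when $R$ relates $m(\bar n)$ and $\mathit{loop}$.
\end{example}

A finitely branching signed system is a coalgebra for a finitary functor on sets. When its reachable part is finite, it can be given to a generic minimization algorithm such as that of \cite{JW}, which needs no knowledge of environments.

\subsection{Equational theories and multi-headed clauses}

A \emph{top-level rewrite theory} has a finite signature containing a constant, a set $E$ of equations, and finitely many rules $l\to r$, each with an action. The rules need not be linear. States of interface $n$ are terms modulo $E$ over $n$ variables. Environments are arbitrary substitutions modulo $E$, and all are reactive. A redex of $a$ is a rule together with a substitution $\theta$ on the variables of $l$ such that $a=_E l\theta$. Its reduct is $r\theta$.

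We call $E$ \emph{effectively finitary} if two conditions hold.
\begin{itemize}
\item A finite complete set of $E$-unifiers can be computed for every finite system of equations.
\item Every finite system of matching equations has finitely many solutions modulo $E$ over a given finite set of variables, and these can be computed.
\end{itemize}
This is the case for any combination of free, commutative and associative-commutative symbols, the latter with or without units \cite{BS}. In these theories mgu's, and hence pullbacks, generally do not exist.

\begin{corollary}\label{theories}
For every top-level rewrite theory modulo an effectively finitary $E$, contextual equivalence is the bisimilarity of an effective signed system.
\end{corollary}

\begin{proof}
Matching decides equality modulo $E$, so environments can be enumerated effectively without repetition.

Given $a$ and a rule renamed apart, compute a complete set of unifiers of $a=l$. Count all variables of the interface of $a$ among the variables of the problem. For each unifier $\upsilon$ in this set, put in $G(a)$ its restriction $e$ to the interface of $a$. The target of $e$ consists of all variables in the range of $\upsilon$.

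A redex $\theta$ of $a;c$ makes $(c,\theta)$ a unifier of $a=l$. Hence $(c,\theta)=\upsilon;g$ for some $\upsilon$ and $g$. Then $c=e;g$, and the redex is inherited from $a;e$. So reductions are finitely generated, and no label of $a$ comes after the last element of $G(a)$.

For the finitely many remaining $c$, matching computes $N(a;c)$. The set $\Old(a,c)$ consists of the outcomes of those redexes $\theta$ for which $(c,\theta)$ is an instance of some $(e,\theta')$, where $e<c$ and $\theta'$ is a redex of $a;e$ for the same rule. This involves finitely many matching problems.
\end{proof}

\begin{example}[Multi-headed clauses]
Use one sort for terms and one for goals, and let $\wedge$ be associative and commutative, with the empty goal as unit. Represent a goal $G$ by $G\wedge z$, where $z$ is a goal variable. Represent a clause $H_1,\ldots,H_k\lpif B$ by the rule
\[
H_1\wedge\cdots\wedge H_k\wedge z\to B\wedge z.
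\]
Conjunction with a goal $F$ is then the substitution $[F\wedge z/z]$. Corollary~\ref{theories}, whose proof is unaffected by the sorts, gives an exact semantics for conjunction and instantiation together.
\end{example}

\begin{remark}
Finitary unification is necessary for $\lambda^\pm$ to be finitely branching. Add a free symbol $\mathit{eq}$ with the single rule $\mathit{eq}(x,x)\to x$. By the proof of Theorem~\ref{signed}, the labels of $\mathit{eq}(s,t)$ form a complete set of unifiers of $s$ and $t$.
\end{remark}

\section{From pullbacks to M\"obius inversion}\label{moebsec}

We now count reductions. The goals $p(x)$ and $q(x)$ of the first example are then inequivalent, because $p(a)$ has two redexes and $q(a)$ has one. So the offending label $[a/x]$ has become observable. This is a general phenomenon.

\subsection{The M\"obius system}

In a stable system, call $e$ a \emph{factor} of $c$, written $e\le c$, if $c=e;g$ for some reactive $g$. Throughout this section we assume the following.
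\begin{description}
\item[(F)] Every environment $e$ is epi, that is, $e;g=e;g'$ implies $g=g'$. Every environment has finitely many factors, up to composition with isomorphisms.
\end{description}
This holds for one-hole term contexts. It also holds in Example~\ref{lpex}, since a substitution has finitely many generalizations.

The residual $g$ is now unique, and we denote it by $c/e$. Choose one \emph{representative} in each class of environments modulo composition with an isomorphism on the right. Two epis that are factors of each other differ by an isomorphism. So the representatives out of an interface form a poset in which each element has finitely many predecessors. Sums over factors will range over representatives.

\begin{definition}[M\"obius system]
Put $\lambda^\mu(a,c)=0$ if $c$ is not a representative. For representatives, define $\lambda^\mu$ by recursion through
\begin{equation}\label{expansion}
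\delta(a;c)=\sum_{e\le c}\lambda^\mu(a,e);(c/e).
\end{equation}
\end{definition}

Equivalently, with $\mu$ the M\"obius function of the poset,
\[
\lambda^\mu(a,c)=\sum_{e\le c}\mu(e,c)\,\delta(a;e);(c/e).
\]
An isomorphism $j$ induces bijections on redexes, so $\delta(a;c;j)=\delta(a;c);j$. Hence (\ref{expansion}) holds for every environment $c$.

\begin{theorem}\label{moebius}
The bisimilarity of $\lambda^\mu$ is $\approx_\#$. In particular it is a congruence.
\end{theorem}

\begin{proof}
Let $e<c$ mean that $e$ is a representative, $e\le c$ and $e\ne c$. This relation is well founded. By (\ref{expansion}), the remainder is $\pi(a,c)=\sum_{e<c}\lambda^\mu(a,e);(c/e)$, which is inherited. Apply Lemma~\ref{exact}.
\end{proof}

\subsection{Recovering minimal labels}

Let $Q(a)$ be the set of pairs $(c,\rho)$, where $c$ is a representative and $\rho\in\Red(a;c)$. Order it by
\[
(e,\rho')\le(c,\rho)\quad\text{if}\quad e\le c\ \text{ and }\ \rho';(c/e)=\rho.
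\]
Each element has finitely many predecessors. So there is a unique $m\colon Q(a)\to\mathbb Z$ with $\sum_{t\le s}m(t)=1$ for all $s$.

\begin{proposition}\label{positive}
For every representative $c$,
\[
\lambda^\mu(a,c)=\sum_{\rho\in\Red(a;c)}m(c,\rho)\,w(\rho)\,\out(\rho).
\]
The function $m$ is nonnegative if and only if every element of $Q(a)$ has a least element below it. In that case $m$ is $1$ on the minimal elements and $0$ elsewhere.
\end{proposition}

\begin{proof}
Substitute the proposed expression into the right side of (\ref{expansion}). Group the pairs $(e,\rho')$ according to $\rho=\rho';(c/e)$. The result is
\[
\sum_{\rho\in\Red(a;c)}\Big(\sum_{t\le(c,\rho)}m(t)\Big)w(\rho)\,\out(\rho)=\delta(a;c).
\]
Since (\ref{expansion}) determines $\lambda^\mu$, the formula follows.

In a finite poset, having a least element is the same as having exactly one minimal element. If every element of $Q(a)$ lies above exactly one minimal element, then the indicator of the minimal elements satisfies the recurrence for $m$.

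Otherwise, choose $s$ minimal among the elements that lie above at least two minimal ones, and let $k\ge2$ be their number. Strictly below $s$, the function $m$ is the indicator of the minimal elements. Hence $m(s)=1-k<0$.
\end{proof}

\begin{corollary}\label{ipo}
In each of the following cases, give each transition the weight of its redex, adding the weights of transitions with the same source, label and outcome. Then weighted bisimilarity is $\approx_\#$.
\begin{enumerate}
\item The transitions defined by idem pushouts, with labels up to isomorphism, in a system as in Example~\ref{lmex} that satisfies (F) and has relative pushouts for redex squares.
\item The resolution steps of a pure logic program, labelled by the restrictions of their mgu's to the interface of the goal.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, an element of $Q(a)$ is a square $a;c=l;d$. The elements below it are its candidates in the sense of \cite{LM}. A relative pushout is a least candidate, and the idem pushouts are the minimal squares.

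In the second case, fix an atom and a clause. Among the substitutions that make the atom an instance of the head, the restriction of the mgu is the least. In both cases Proposition~\ref{positive} identifies the stated system with $\lambda^\mu$, and Theorem~\ref{moebius} applies.
\end{proof}

\begin{example}
Take parallel compositions of $p$ and $q$ with the structural axiom $p|p|p=q|q$ and the rule $q\to0$ of weight $1$. The state $p$ has minimal labels $-|q$ and $-|p|p$. Both are factors of $-|q|q$, and both induce its only redex. So a relative pushout is missing, and
\[
\lambda^\mu(p,\ -|q|q)=-\,(p|q).
\]
The negative weight corrects the double count. When relative pushouts are missing, $\lambda^\mu$ need not be finitely branching.
\end{example}

\subsection{Tiles with integer multiplicities}

In \cite{BMR} the transitions of an instance are obtained by pasting pullback tiles onto the transitions of the original goal. This decomposition survives in our setting.

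Let $c$ and $e$ have the same source. On the poset of representatives $f$ with $e\le c;f$, define $m_{c,e}$ by $\sum_{f'\le f}m_{c,e}(f')=1$. The integer $m_{c,e}(f)$ is attached to the commuting square $c;f=e;d$, and does not depend on the rules. For substitutions it is $1$ on the pullback square and $0$ on the others.

\begin{proposition}[Decomposition]
For every representative $f$,
\[
\lambda^\mu(a;c,\ f)=\sum_{e\le c;f}m_{c,e}(f)\ \lambda^\mu(a,e);\big((c;f)/e\big).
\]
\end{proposition}

\begin{proof}
For each $f'\le f$, take the right side with $f'$ in place of $f$ and apply $f/f'$. Summing over $f'$ gives
\[
\sum_{e\le c;f}\lambda^\mu(a,e);((c;f)/e)=\delta(a;c;f).
\]
So the right side satisfies the recurrence (\ref{expansion}) for the state $a;c$.
\end{proof}

\section{Open terms of process calculi}\label{opensec}

We next allow parametric rules to apply at any depth. A redex may then lie arbitrarily deep inside the context, or inside a process substituted for a variable. So reductions are not finitely generated. We show that these redexes can be placed in the remainder of Lemma~\ref{exact}.

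\subsection{Calculi and environments}

Fix a signature in which each argument position of each operator is declared \emph{active} or \emph{frozen}. The processes of interface $n$ are
\[
P::=0\ \mid\ x_i\ \ (i\le n)\ \mid\ k(P,\ldots,P)\ \mid\ P|P,
\]
where parallel composition is associative and commutative with unit $0$.

We view a process as a forest. Its \emph{nodes} are the occurrences of operators. Its \emph{places} are the top level and the arguments of its nodes. A place is \emph{active} if all argument positions leading to it are active.

A \emph{calculus} is a finite set of rules $l\to r$, each with an action and a positive rational weight. The left side has at least one node and no variable at top level. It has exactly one variable in every other place, and these variables are distinct. The right side is any process over the same variables, so parameters may be copied or erased.

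\begin{example}
Over a finite set of names, CCS communication and the rules of the ambient calculus have this form. For instance,
\[
a(x)\,|\,\bar a(y)\to x\,|\,y,\qquad
n(\mathit{in}_m(x)\,|\,y)\,|\,m(z)\to m(n(x\,|\,y)\,|\,z).
\]
Here prefixes are frozen and ambients are active.
\end{example}

A \emph{rule redex} of $P$ is a rule together with an injection of the nodes of $l$ into those of $P$, subject to three conditions. The injection preserves operators. It sends a node in the $i$-th argument of $v$ to a node in the $i$-th argument of the image of $v$. It sends the top-level nodes of $l$ into one active place, called the \emph{site}. Each variable of $l$ is bound to the remaining contents of the corresponding place. The reduct replaces the matched instance of $l$ by the corresponding instance of $r$.

A variable in an active place stands for a process that may evolve by itself. Following \cite{DS,Ren}, we regard each active occurrence of $x_i$ as a \emph{hypothesis redex}, with weight $1$ and a new action $\partial_i$. Its reduct replaces that occurrence by the fresh variable $x_{n+1}$. We write $\partial_iP$ for the sum of these reducts.

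An environment $c=(C,\sigma)$ consists of a process $C$ with one hole and a substitution $\sigma$. It acts by $P;c=C[P\sigma]$. The hole need not be active. A congruence is also preserved by contexts with several holes, since they can be filled one at a time.

\subsection{Footprints and skeletons}

The \emph{nodes of} $c$ are those of $C$ and of the processes $\sigma(x_i)$. Each node of $P;c$ is a node of $P$ or a copy of a node of $c$. We divide the redexes of $P;c$ into three classes.
\begin{itemize}
\item A redex is \emph{outer} if all its nodes, or its variable occurrence, belong to $C$.
\item A rule redex is \emph{inner} if its site is an argument of a copy of a node of some $\sigma(x_i)$. A hypothesis redex is inner if it is not outer.
\item The remaining redexes are \emph{engaged}. The \emph{footprint} of an engaged redex is the set of nodes of $c$ of which it uses a copy.
\end{itemize}

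\begin{definition}[Part]
A \emph{part} of $c$ is a set $U$ of nodes of $c$ satisfying two conditions.
\begin{enumerate}
\item Within each $\sigma(x_i)$, the set $U$ is closed under parents.
\item There is an active place $p$ of $C$ such that the hole and all nodes of $U$ in $C$ lie in or below $p$, and $U$ contains all their ancestors that lie in or below $p$.
\end{enumerate}
\end{definition}

The place $p$ is determined by $U$. It is the place of the highest ancestor of the hole in $U$, or the place of the hole if there is no such ancestor.

A part gives a factorization $c=e_U;d_U$. To form $e_U$, keep only the nodes of $U$ and the hole. Then put a fresh variable in each argument of each kept node, and one at the top level of the value of each $x_i$. The substitution of $d_U$ maps each fresh variable to the discarded contents of its place. The context of $d_U$ is the rest of $C$, with its hole in the active place $p$.

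Environments of the form $e_U$ are called \emph{skeletons}. We fix one numbering of the fresh variables for each skeleton up to renaming. The skeleton without nodes is the identity.

\begin{definition}[Footprint system]
For a skeleton $e$, let $\lambda^\circ(P,e)$ be the sum of $w(\rho)\,\out(\rho)$ over the engaged redexes $\rho$ of $P;e$ whose footprint contains every node of $e$. Define the weighted system $\lambda$ by
\[
\lambda(P,c)=
\begin{cases}
\delta(P)&\text{if }c=\mathit{id},\\
\lambda^\circ(P,c)&\text{if $c$ is any other skeleton},\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

Thus $\lambda(P,\mathit{id})$ consists of $\lambda^\circ(P,\mathit{id})$ and the sums $\partial_iP$, which are told apart by their actions. As an example, $\mathit{in}_m(0)$ has a transition to $m(n(y)|z)$ with label $n(-|y)\,|\,m(z)$.

\begin{lemma}[Expansion]\label{expand}
For every $c=(C,\sigma)$,
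\begin{equation}\label{three}
\delta(P;c)=\sum_{U\text{ part of }c}\lambda^\circ(P,e_U);d_U\ +\ \Out_c(P)\ +\ \In_c(P).
\end{equation}
Here $\Out_c(P)$ is a sum of terms $w\,(\alpha,D[P\sigma])$, with $D$ a context having any number of holes. The expression $\In_c(P)$ is a sum of terms $w\,(\alpha,\partial_iP;g)$, with $g$ an environment. The data $w,\alpha,D,i,g$ depend only on $c$.
\end{lemma}

\begin{proof}
An outer redex is a redex of $C$, with the hole treated as an inert leaf. The hole lies outside the matched instance or inside one parameter. So the reduct has the form $D[P\sigma]$.

Inner redexes exist only if the hole is active. Each is then given by an active occurrence of some $x_i$ in $P$, together with a redex $\rho$ of $\sigma(x_i)$ that is a hypothesis redex or has its site below the top level. Fix $i$ and $\rho$ and sum over the occurrences. The reducts add up to $\partial_iP;(C,\sigma')$, where $\sigma'$ extends $\sigma$ by sending $x_{n+1}$ to the reduct of $\rho$.

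We check that the footprint of an engaged redex is a part. Condition 1 holds because the redex is not inner. If the site is a place of $C$, take it as $p$. The redex then uses a node outside $C$, and hence all ancestors of the hole in or below $p$. If the site is an argument of a node of $P$, then no node of $C$ is used, and we take the place of the hole as $p$.

Finally, fix a part $U$. The nodes of $P;e_U$ are the nodes of $P$ and the copies of nodes of $U$. They have the same nesting and the same active places as in $P;c$. So the engaged redexes of $P;c$ with footprint $U$ correspond bijectively to those counted in $\lambda^\circ(P,e_U)$. Each rule variable takes all the remaining contents of its place, so this bijection sends an outcome $o$ to $o;d_U$.
\end{proof}

\subsection{Congruence and exactness}

\begin{theorem}\label{open}
For every calculus the following hold.
\begin{enumerate}
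\item The weighted system $\lambda$ is effective, and its bisimilarity is $\approx_\#$.
\item There is an effective signed system whose bisimilarity is $\approx$.
\item The plain system $\supp\lambda$ is effective. Its bisimilarity is preserved by all contexts and all substitutions, and is contained in $\approx$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A label has at most as many nodes as the largest left side, and uses only operators that occur in the rules. There are finitely many such skeletons out of each interface. So $\lambda$ is effective.

Let $e<c$ mean that $e$ is a skeleton, and that $c$ either is not a skeleton or has more nodes than $e$. This relation is well founded. For $c=\mathit{id}$ the remainder $\delta(P;c)-\lambda(P,c)$ is $0$. For any other skeleton $c$, the set of all nodes is a part, and its term in (\ref{three}) is $\lambda(P,c)$.

Hence, for $c\neq\mathit{id}$, the remainder consists of $\Out_c$, $\In_c$ and the terms with $e_U<c$. The outer terms respect every congruence. The inner terms are determined by $\lambda(P,\mathit{id})$, and $\mathit{id}<c$. So the remainder is inherited, and Lemma~\ref{exact} applies.

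(2) Put $\Old(P,\mathit{id})=\varnothing$. For $c\ne\mathit{id}$, let $\Old(P,c)$ consist of the support of $\Out_c(P)+\In_c(P)$ and of all outcomes $o;d_U$, where $e_U<c$ and $o$ is the outcome of a rule redex of $P;e_U$. Since the hole of $d_U$ is active, $\Old(P,c)\subseteq N(P;c)$. By (\ref{three}), equality holds whenever $\lambda(P,c)=0$. So the signed system $[N(P;c)]-[\Old(P,c)]$ is effective.

The outer terms respect every congruence, and the other elements of $\Old(P,c)$ are obtained from the sets $N(P;e)$, $e<c$, in a way that depends only on $c$. So Lemma~\ref{exact} applies again.

(3) Let $\sim$ be plain bisimilarity, and let $R$ be the congruence it generates. It suffices to show that
\[
\supp\lambda(P;c,\ f)\equiv_R\supp\lambda(Q;c,\ f)
\]
whenever $P\sim Q$, $c=(C,\sigma)$, and $f=(C',\sigma')$ is a skeleton. For then $R$ is a bisimulation, and so equals $\sim$.

Expand $\delta(P;(c;f))$ by (\ref{three}), for the environment $c;f=(C'[C\sigma'],\sigma\sigma')$. We claim that $\lambda(P;c,\ f)$ is the sum of some of the terms of this expansion, selected independently of $P$. If $f=\mathit{id}$, select all of them. Otherwise we must select the redexes that are engaged for $f$ and whose footprint is all of $f$.

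An outer or inner term comes from one redex of $C'[C\sigma']$ or of some $\sigma\sigma'(x_i)$. That redex determines where its nodes and its site originate. So it determines whether the term is selected.

Now take a redex that is engaged for $c;f$, with footprint $U$. It has a node outside $C'$, so it is not outer for $f$. Suppose its site were an argument of a copy of a node of $\sigma'$. That copy would lie in $C\sigma'$ or in a copy of some $\sigma\sigma'(x_i)$, making the redex outer or inner for $c;f$. So the redex is engaged for $f$. Its footprint in $f$ consists of the nodes that have a copy in $U$, and so depends only on $U$. This proves the claim.

Corresponding terms for $P$ and $Q$ have supports that agree modulo $R$. All coefficients are positive, so the support of a sum is the union of the supports. This gives the required relation. Finally, ${\sim}\subseteq{\approx}$ because $\sim$ is a congruence and $\supp\lambda(P,\mathit{id})=N(P)$.
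\end{proof}

\begin{remark}
If every argument is frozen, as in CCS without restriction, there are no inner rule redexes. Hypothesis redexes can then be omitted throughout, and Theorem~\ref{open} holds for the equivalences defined by the rules alone.
\end{remark}

\section{A decidable case}\label{decsec}

Counting also makes the semantics linear, and this has algorithmic consequences. Consider programs without function symbols, whose predicates have arity at most one. A clause has an action, a positive rational weight, a nonempty multiset $H$ of head atoms and a multiset $B$ of body atoms. Variables occurring only in $B$ are created fresh. These programs are a form of Petri nets with data.

A goal is a multiset of atoms over $n\ge1$ variables. A redex consists of a clause, a substitution $\theta$ of goal variables for head variables, and an injection of the atoms of $H\theta$ into equal atom occurrences of the goal. An environment $(\sigma,h)$ applies a map $\sigma$ from variables to variables and then adds the goal $h$.

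Let $K_n$ be the polynomial ring over $\mathbb Q$ whose indeterminates are the atoms over $n$ variables. Goals are its monomials, and environments act on it linearly. The reductions with action $\alpha$ give a linear map
\[
\delta_\alpha\colon K_n\to K_{n+k},\qquad
\delta_\alpha(f)=\sum_{H\lpif B}\ \sum_{\theta}\ w\cdot B\theta\cdot\partial^{H\theta}f .
\]
The first sum is over the clauses with action $\alpha$, which create $k$ fresh variables. The operator $\partial^{H\theta}$ is the product of the partial derivatives with respect to the atoms of $H\theta$.

\begin{definition}[Interactive trace equivalence]
An \emph{experiment} is a composable sequence of environments and maps $\delta_\alpha$. Its \emph{value} on a goal is the sum of the coefficients of the resulting polynomial, that is, the total weight of the derivations that follow the experiment. Two goals are \emph{trace equivalent} if every experiment has the same value on both.
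\end{definition}

We use the following theorem of Cohen \cite{Coh} (see also \cite{HS}). For fixed $r$, every ascending chain of ideals of $\mathbb Q[y_{ij}\mid i\le r,\ j\in\mathbb N]$ that are invariant under permutations of the index $j$ is eventually constant. The same then holds in $K_\infty=\bigcup_nK_n$, which is an equivariant quotient of such a ring.

\begin{theorem}\label{decidable}
Trace equivalence is decidable for function-free monadic multi-headed programs.
\end{theorem}

\begin{proof}
Let $d$ be the largest number of atoms in a head. Call an environment out of $n$ \emph{small} if it adds at most $d$ atoms and its target has at most $n+d$ variables. There are finitely many of these.

Let $F$ be a finite set of polynomials, each with its interface. Let $J_m(F)$ be the ideal of $K_m$ generated by the finitely many $f\sigma$, where $f\in F$ and $\sigma$ maps the variables of $f$ into the first $m$ variables. Membership in $J_m(F)$ is decidable by Gr\"obner bases. The family $J(F)$ is closed under environments.

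Given goals $G$ and $G'$, start from $F=\{G-G'\}$. As long as some $\delta_\alpha(f;e)$, with $f\in F$ and $e$ small, lies outside $J(F)$, add it to $F$.

\emph{The procedure terminates.} The union of the $J_m(F)$ is an invariant ideal of $K_\infty$. Its intersection with $K_m$ is $J_m(F)$, as one sees by applying a retraction onto the first $m$ variables. So each addition strictly enlarges this ideal, and Cohen's theorem applies.

\emph{At the end, $J(F)$ is closed under each $\delta_\alpha$.} The map $\delta_\alpha$ is a differential operator of order at most $d$. Taking the commutator with multiplication by an atom lowers the order. Hence, for any atoms $y_0,\ldots,y_d$ and any polynomial $g$,
\begin{equation}\label{commutator}
\sum_{U\subseteq\{0,\ldots,d\}}(-1)^{|U|}\Big(\prod_{i\notin U}y_i\Big)\,
\delta_\alpha\Big(g\prod_{i\in U}y_i\Big)=0 .
\end{equation}
As a vector space, $J_m(F)$ is spanned by the products $h\cdot f\sigma$ with $h$ a monomial. By (\ref{commutator}) and induction on the degree of $h$, it suffices to treat those with $h$ of degree at most $d$.

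In that case $(\sigma,h)=e;\iota$, with $e$ small and $\iota$ an injective renaming. Every head variable occurs in a head atom, so $\delta_\alpha$ commutes with injective renamings. Thus $\delta_\alpha(h\cdot f\sigma)=\delta_\alpha(f;e);\iota$, which belongs to $J(F)$.

\emph{The test.} Each element of $F$ results from applying an experiment to $G-G'$. If one of them has a nonzero coefficient sum, then the goals are inequivalent. The coefficient sum is a ring homomorphism that is unchanged by substitutions. So if it vanishes on $F$, it vanishes on $J(F)$. Since $J(F)$ contains the result of every experiment on $G-G'$, the goals are then equivalent.
\end{proof}

Up to sign, the left side of (\ref{commutator}) is the M\"obius transform of $\delta_\alpha$ over the subsets of the added atoms. Its vanishing says that no label needs more than $d$ atoms.

For propositional Horn clauses the maps $\delta_\alpha$ are derivations, and decidability is due to Clemente \cite{Cle}. If one records only whether an experiment is possible, that special case becomes trace equivalence of basic parallel processes, which is undecidable \cite{Hir}.

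\section*{Conclusions and future work}

We have shown that the gap between derived bisimilarity and contextual equivalence comes from forgetting multiplicities. When reductions are counted, minimal labels are exact, and pullbacks and relative pushouts serve to keep the weights nonnegative. When reductions are not counted, no effective plain system is exact in general, but a signed one is. This provides the semantics for multi-headed clauses and equational theories proposed in \cite{BMR}, and one for open terms with nested parametric rules.

The results have limits. They concern strong equivalences, in which every reduction is observed. A finitely branching system may still have infinitely many reachable states, and Theorem~\ref{impossible} uses a program for which $\approx$ is undecidable. Theorem~\ref{signed} does not mention syntax, but Section~\ref{opensec} covers neither binders nor nonlinear left sides below the top level. For calculi with active arguments we have not characterized the coarser equivalence obtained by dropping hypothesis redexes. Finally, the proof of Theorem~\ref{decidable} gives no complexity bound.

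\end{document}
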